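# Modifications of uniform spaces: completeness and the continuum hypothesis

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper concerns the operations that replace a uniformity by a coarser one with the same topology. It has three parts.

In the first part we determine all the modifications that preserve completeness. They are those which leave unchanged, for every regular cardinal $\theta$, a certain metric space $M_\theta$ of monotone functions on $\theta$. There is a coarsest such modification, and it is not the identity.

In the second part we show that a uniform cover of infinite cardinality $\kappa$ has a uniform star-refinement of cardinality at most $2^{<\kappa}$, and that this bound is attained in $\ell_\infty(\kappa)$. Consequently, a positive answer to Isbell's question on cardinal modifications is *equivalent* to the generalized continuum hypothesis. For covers of cardinality $\aleph_1$ it is equivalent to the continuum hypothesis.

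In the third part we answer a question of Reynolds and Rice: the countable modification of a star-finite uniformity need not be star-finite. Its completion is nevertheless always the Samuel realcompactification.

## Introduction

Any class of uniform covers raises two questions. Do these covers form a base for a uniformity? If they do, does a complete space remain complete for it? Meroño's thesis [Me] is built around the second question. It shows, for instance, that a space is complete for its star-finite uniform covers exactly when it is Bourbaki-complete. Here we settle the second question for all modifications at once, and the first one for the classes defined by cardinality. All the proofs are in ZFC.

**Definition.** A *modification* is a rule $r$ assigning to each uniform space $(X,\mu)$ a uniformity $r\mu\subset\mu$ with the same topology, in such a way that every uniformly continuous map $(X,\mu)\to(Y,\nu)$ is also uniformly continuous as a map $(X,r\mu)\to(Y,r\nu)$. It *preserves completeness* if $(X,r\mu)$ is complete whenever $(X,\mu)$ is.

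The finite, countable, point-finite and star-finite uniform covers are bases for modifications $f\mu$, $e\mu$, $p_f\mu$ and $s_f\mu$ [I2]. Another example is the weak uniformity $wU_\mu(X)$ of the uniformly continuous real functions. Its completion is the Samuel realcompactification $H(U_\mu(X))$ of Garrido and Meroño [GM].

### Modifications preserving completeness

Shirota's theorem [Sh] says that, in the absence of Ulam-measurable cardinals, $e$ preserves the completeness of fine spaces. Reynolds and Rice [RR] extended it to spaces with a point-finite base. Pelant showed that $e$ and $p_f$ fail to preserve completeness in general [P2]; see also [Pa]. Pelant and Vilímovský [PV] then constructed further large modifications that do not preserve Cauchy filters. A survey of the resulting notions of uniform realcompactness is [Hu].

We find the form of Shirota's theorem that holds for all uniform spaces, and prove that it cannot be improved. Let $M_\theta$ be the space of non-decreasing functions $\theta\to[0,1]$ with supremum $1$, with the supremum metric. Let $m\mu$ be the weak uniformity induced by the uniformly continuous maps from $(X,\mu)$ into the spaces $M_\theta$, $\theta$ regular.

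**Theorem** (Theorem 1.3.3 and Example 1.4.1). *For a modification $r$ the following statements are equivalent:*

1. *$r$ preserves completeness;*
2. *$r$ leaves $M_\theta$ unchanged for every regular cardinal $\theta$;*
3. *$m\mu\subset r\mu$ for every uniform space $(X,\mu)$.*

*Moreover, $m$ is not the identity.*

We know of no earlier description of these modifications, and of no earlier example other than the identity.

### Cardinal modifications and the continuum hypothesis

The question whether the uniform covers of cardinality less than a given cardinal form a base for a uniformity goes back to Isbell's book [I2]. The answer is positive for finite and for countable covers. Vidossich [Vi] gave a positive answer for spaces with a $\sigma$-point-finite base, and Kucia [Ku] for all spaces under the generalized continuum hypothesis (GCH). Pelant [P1] found a counterexample in a model of set theory due to Baumgartner. These results make the statement independent of ZFC, but they do not say when it holds. We prove the converse of Kucia's theorem, one cardinal at a time.

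**Theorem** (Theorems 2.1.1 and 2.3.1, Corollary 2.3.3). *Let $\kappa$ be an infinite cardinal. Every uniform cover of cardinality $\kappa$ has a uniform star-refinement of cardinality at most $2^{<\kappa}$, and some such cover of $\ell_\infty(\kappa)$ has no smaller one. Hence Isbell's question has a positive answer for all cardinals if and only if GCH holds.*

The upper bound is a quantitative form of Kucia's theorem. The new part is the lower bound.

### The countable and the star-finite modifications

Reynolds and Rice left open whether $e(s_f\mu)$ has a star-finite base. The question is repeated in [Me, Subsection 3.1.4], which also asks whether the completion of $e(s_f\mu)$ is the Samuel realcompactification. Let $\mathfrak b$ be the bounding number.

**Theorem** (Theorem 3.1.1 and Example 3.2.1). *The completion of $(X,e(s_f\mu))$ is always $H(U_\mu(X))$. The uniformity $e(s_f\mu)$ has a star-finite base if all uniform partitions have cardinality less than $\mathfrak b$. This fails for a metric space of density $\mathfrak b$.*

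Two tools come from earlier work. Interlacing tuples of ordinals, with colourings stabilized one coordinate at a time, were used by Pelant ([P2], [P3]; see [Pa]) and by Kalton ([K1], [K2]). The counting in Example 1.4.1 is adapted from Matoušek [Ma].

# Part 1. Modifications preserving completeness

## 1.1. Preliminaries on uniformities and monotone functions

Uniform spaces are Hausdorff and are given by covers. We write $\mathcal V<\mathcal U$ when $\mathcal V$ refines $\mathcal U$, and $\nu\le\mu$ when $\nu\subset\mu$. A cover $\mathcal V$ is a *star-refinement* of $\mathcal U$ if $\{St(V,\mathcal V):V\in\mathcal V\}<\mathcal U$. A filter is *Cauchy* if it contains a member of each uniform cover. Regular cardinals are infinite and include $\omega$.

For each uniform cover $\mathcal U$ there is a uniformly continuous pseudometric $d$ whose open balls of radius $1$ refine $\mathcal U$ [I2]. We call $d$ *subordinated* to $\mathcal U$. For $A\subset X$ put $d_A(x)=\min\{1,d(x,A)\}$, with $d_\emptyset=1$.

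**Definition 1.1.1.** For a regular cardinal $\theta$, let
$$M_\theta=\{x:\theta\to[0,1]\ :\ x\text{ is non-decreasing and }\sup x=1\}\subset\ell_\infty(\theta).$$

This is a closed subset of $\ell_\infty(\theta)$, so it is a complete metric space. Each $s=(s_1,\dots,s_n)\in\theta^n$ defines a step function $x_s\in M_\theta$ by
$$x_s(\xi)=\tfrac1n\,|\{i:s_i\le\xi\}|.$$
Given $n$ and $x\in M_\theta$, define $a(x)\in\theta^n$ by
$$a_i(x)=\min\{\xi:x(\xi)>(i-1)/n\},\qquad i=1,\dots,n.$$
Then $x_{a(x)}=\lceil nx\rceil/n$, and therefore
$$0\le x_{a(x)}-x<1/n.\tag{1}$$
In particular $M_\theta$ has density at most $\theta$.

**Definition 1.1.2.** The *monotone modification* $m\mu$ is the weak uniformity induced by all the uniformly continuous maps $(X,\mu)\to M_\theta$, with $\theta$ regular. If only cardinals $\theta\le\kappa$ are allowed, we write $m_\kappa\mu$.

The map $t\mapsto(t,1,1,\dots)$ embeds $[0,1]$ isometrically in $M_\omega$. Thus every bounded uniformly continuous real function is uniformly continuous for $m_\kappa\mu$, and $m_\kappa\mu$ induces the topology of $X$. It follows that $m_\kappa$ and $m$ are modifications.

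## 1.2. A Shirota theorem for all uniform spaces

**Theorem 1.2.1.** *Let $\kappa$ be an infinite cardinal and $\mathcal F$ a filter on $(X,\mu)$. The following statements are equivalent:*

1. *$\mathcal F$ is Cauchy for $m_\kappa\mu$;*
2. *$\mathcal F$ contains a member of every uniform cover of cardinality at most $\kappa$.*

*In particular, $m\mu$ has the same Cauchy filters as $\mu$, and $m_\omega\mu$ has the same Cauchy filters as $e\mu$.*

*Proof.* $(2)\Rightarrow(1)$ Since $M_\theta$ has density at most $\theta$, the uniformity $m_\kappa\mu$ has a base of covers of cardinality at most $\kappa$.

$(1)\Rightarrow(2)$ Let $\mathcal U\in\mu$ with $|\mathcal U|\le\kappa$, and let $d$ be subordinated to $\mathcal U$. For each $A\subset X$ the limit $L(A)=\lim_{\mathcal F}d_A$ exists.

**Claim.** *If $1\le\tau\le\kappa$ is a cardinal and $B=\bigcup_{i<\tau}A_i$, then $L(B)=\inf_i L(A_i)$.*

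We use induction on $\tau$. The finite case follows from $d_{A\cup A'}=\min\{d_A,d_{A'}\}$.

For infinite $\tau$, let $\theta=\operatorname{cf}\tau$. Write $B$ as an increasing union of sets $B_\xi$, $\xi<\theta$, each of them a union of fewer than $\tau$ of the sets $A_i$. Since $d_B=\inf_\xi d_{B_\xi}$, the formula
$$g(x)(\xi)=1-d_{B_\xi}(x)+d_B(x)$$
defines a map $g:X\to M_\theta$, which is $2$-Lipschitz for $d$. The filter $g(\mathcal F)$ is Cauchy, so it converges in $M_\theta$. Its limit is the function $\xi\mapsto1-L(B_\xi)+L(B)$, which must therefore have supremum $1$. Hence $L(B)=\inf_\xi L(B_\xi)$, and the induction hypothesis proves the claim.

The sets $A_U=\{x:B_d(x,1)\subset U\}$, $U\in\mathcal U$, cover $X$, and $L(X)=0$. By the claim, $L(A_U)<1$ for some $U$. Then $\mathcal F$ contains $\{x:d(x,A_U)<1\}$, which is a subset of $U$. ∎

We obtain universal spaces like those found for Bourbaki-completeness in [Me, Subsection 2.1.1].

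**Corollary 1.2.2.** *A uniform space $(X,\mu)$ is complete if and only if it admits a uniformly continuous topological embedding onto a closed subset of a product of spaces $M_\theta$. The space $(X,e\mu)$ is complete if and only if $(X,\mu)$ admits such an embedding into a power of $M_\omega$.*

*Proof.* Choose a set of maps inducing $m\mu$. Their diagonal is a uniform embedding of $(X,m\mu)$. If $(X,\mu)$ is complete, then so is $(X,m\mu)$, and the image is closed.

Conversely, an embedding $\varphi$ as in the statement sends a Cauchy filter to a filter converging in $\varphi(X)$, so the original filter converges. The second assertion is proved in the same way with $m_\omega\mu$. ∎

## 1.3. The monotone modification is the coarsest one

Fix a regular cardinal $\theta$ and an ultrafilter $\mathcal D$ on $\theta$ containing all the final segments. We write $(\mathcal Dt)\,P(t)$ for $\{t:P(t)\}\in\mathcal D$. Let $\mathcal D^n$ be the ultrafilter of the sets $E\subset\theta^n$ such that
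$$(\mathcal Dt_1)\cdots(\mathcal Dt_n)\ (t_1,\dots,t_n)\in E.$$
It contains the set of strictly increasing tuples. Deleting any $n-n'$ coordinates maps $\mathcal D^n$ onto $\mathcal D^{n'}$.

Define a filter on $M_\theta$ by
$$\mathcal F_\theta=\big\{F:\ \{s\in\theta^n:x_s\in F\}\in\mathcal D^n\text{ for all sufficiently large powers }n\text{ of }2\big\}.$$
It has no cluster point. Indeed, if $z(\xi)>1/2$, then $\{x:x(\xi)=0\}$ belongs to $\mathcal F_\theta$ and misses the ball of radius $1/2$ about $z$.

**Lemma 1.3.1.** *Let $\rho$ be a uniformly continuous pseudometric on $M_\theta$ for which $\mathcal F_\theta$ is not Cauchy. There exist $\varepsilon>0$ and a $1$-Lipschitz map $j:M_\theta\to M_\theta$ such that*
$$\rho(j(x),j(y))\ge\varepsilon\quad\text{whenever }x(\zeta)=1\text{ and }y(\zeta)=0\text{ for some }\zeta<\theta.$$

*Proof.* Choose $\varepsilon>0$ so that no open $\rho$-ball of radius $4\varepsilon$ belongs to $\mathcal F_\theta$. Let $n$ be a power of $2$ such that $\|x-y\|\le1/n$ implies $\rho(x,y)<\varepsilon$.

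• *For every $z\in M_\theta$, the set $\{t\in\theta^n:\rho(z,x_t)\ge3\varepsilon\}$ belongs to $\mathcal D^n$.*

Suppose that its complement does. For an increasing tuple $u\in\theta^{kn}$, put $t=(u_k,u_{2k},\dots,u_{nk})$. Then $\|x_u-x_t\|<1/n$. Hence $\rho(z,x_u)<4\varepsilon$ for $\mathcal D^{kn}$-almost every $u$, for every $k$. This puts $B_\rho(z,4\varepsilon)$ in $\mathcal F_\theta$, a contradiction.

• *Division of $\theta$ into intervals.*

For $s\in\theta^n$ and $0\le i\le n$, call $(t_1,\dots,t_i)$ *$s$-good* if
$$(\mathcal Dt_{i+1})\cdots(\mathcal Dt_n)\ \rho(x_s,x_t)\ge3\varepsilon.$$
The empty sequence is $s$-good by the previous step. An $s$-good sequence of length less than $n$ has unboundedly many $s$-good extensions by one term.

Construct a continuous, strictly increasing sequence $(\gamma_\eta)_{\eta<\theta}$ in $\theta$ with $\gamma_0=0$, and put $I_\eta=[\gamma_\eta,\gamma_{\eta+1})$. We require the following of $\gamma_{\eta+1}$. Whenever $s$ and an $s$-good sequence of length less than $n$ have all their terms below $\gamma_\eta$, that sequence has an $s$-good extension by a term of $I_\eta$. There are fewer than $\theta$ requirements at each step, so regularity allows the construction.

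The intervals $I_\eta$ partition $\theta$. Choosing one term at a time, we get:

$(\ast)$ if $\eta_1<\dots<\eta_n$ and all the terms of $s\in\theta^n$ are below $\gamma_{\eta_1}$, then $\rho(x_s,x_t)\ge3\varepsilon$ for some $t\in I_{\eta_1}\times\dots\times I_{\eta_n}$.

• *Definition of $j$.*

Every $\eta<\theta$ is uniquely of the form $n\cdot\alpha+l$, with $\alpha<\theta$ and $0\le l<n$. Put $x^-(\alpha)=\sup_{\beta<\alpha}x(\beta)$, with $x^-(0)=0$, and define
$$j(x)(\xi)=\max\Big\{x^-(\alpha),\ \min\big\{x(\alpha),\tfrac{l+1}n\big\}\Big\}\qquad\text{for }\xi\in I_{n\cdot\alpha+l}.$$
For fixed $\alpha$ these values are non-decreasing in $l$, lie between $x^-(\alpha)$ and $x(\alpha)$, and end with $x(\alpha)$. Thus $j(x)\in M_\theta$, and $j$ is $1$-Lipschitz.

Let $\eta_i(x)=n\cdot a_i(x)+(i-1)$, so that $\eta_1(x)<\dots<\eta_n(x)$. Considering the cases $\alpha<a_i(x)$, $\alpha=a_i(x)$ and $\alpha>a_i(x)$, we see that
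$$j(x)(\xi)>(i-1)/n\iff\xi\ge\gamma_{\eta_i(x)}.$$
Hence $b=a(j(x))$ is the tuple $(\gamma_{\eta_i(x)})_{i\le n}$.

If $t\in\prod_iI_{\eta_i(x)}$, then $0\le x_b-x_t\le1/n$, because the intervals $[b_i,t_i)$ are disjoint. Together with (1), this gives
$$\|j(x)-x_t\|\le1/n\qquad\text{for every }t\in\prod_iI_{\eta_i(x)}.\tag{2}$$

• *Conclusion.*

Suppose that $x(\zeta)=1$ and $y(\zeta)=0$. Then $a_n(x)\le\zeta<a_1(y)$, so $\eta_n(x)<\eta_1(y)$. Take any $s\in\prod_iI_{\eta_i(x)}$. By $(\ast)$ there is $t\in\prod_iI_{\eta_i(y)}$ with $\rho(x_s,x_t)\ge3\varepsilon$. By (2), $\rho(j(x),j(y))\ge3\varepsilon-2\varepsilon=\varepsilon$. ∎

**Theorem 1.3.2.** *Let $r$ be a modification and $\mu$ the metric uniformity of $M_\theta$. Then $(M_\theta,r\mu)$ is complete if and only if $r\mu=\mu$.*

*Proof.* Only one implication needs proof. If $(M_\theta,r\mu)$ is complete, then $\mathcal F_\theta$ is not Cauchy for some pseudometric $\rho$ that is uniformly continuous for $r\mu$, and hence for $\mu$. Take $\varepsilon$ and $j$ from Lemma 1.3.1.

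Fix $k\ge1$. For $0\le l<k$, define a Lipschitz map $\varphi_l:M_\theta\to M_\theta$ by
$$\varphi_l(x)=\min\{1,\max\{0,kx-l\}\}.$$
Since $r$ is a modification, the pseudometric
$$\rho_k(x,y)=\max_{l<k}\rho\big(j(\varphi_l(x)),j(\varphi_l(y))\big)$$
is uniformly continuous for $r\mu$.

Suppose that $x(\zeta)-y(\zeta)>2/k$ for some $\zeta$, and let $l=\lceil ky(\zeta)\rceil$. Then $l<k$, $\varphi_l(x)(\zeta)=1$ and $\varphi_l(y)(\zeta)=0$, so $\rho_k(x,y)\ge\varepsilon$. By symmetry, $\rho_k(x,y)<\varepsilon$ implies $\|x-y\|\le2/k$. As $k$ is arbitrary, $\mu\le r\mu$. ∎

**Theorem 1.3.3.** *For a modification $r$ the following statements are equivalent:*

1. *$r$ preserves completeness;*
2. *$r$ preserves the completeness of metric spaces;*
3. *$r$ leaves $M_\theta$ unchanged for every regular cardinal $\theta$;*
4. *$m\mu\le r\mu$ for every uniform space $(X,\mu)$;*
5. *$r\mu$ and $\mu$ have the same Cauchy filters for every uniform space $(X,\mu)$.*

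*Proof.* The implications $(5)\Rightarrow(1)\Rightarrow(2)$ are immediate, and $(2)\Rightarrow(3)$ is Theorem 1.3.2.

$(3)\Rightarrow(4)$ Every uniformly continuous map $(X,\mu)\to M_\theta$ is uniformly continuous on $(X,r\mu)$, because $r$ does not change its target.

$(4)\Rightarrow(5)$ We have $m\mu\le r\mu\le\mu$, so Theorem 1.2.1 applies. ∎

**Remark 1.3.4.** The same proof, with $m_\kappa$ in place of $m$, gives a local version. A modification preserves the completeness of the spaces having a base of covers of cardinality at most $\kappa$ if and only if it leaves $M_\theta$ unchanged for all regular $\theta\le\kappa$. For separable metric spaces, the single space $M_\omega$ decides the question.

## 1.4. Examples

We use the following theorem of Erdős [Er]. For each $q$ there is $c>0$ such that, for all large $p$, some graph on $p$ vertices has at least $p^{1+c}$ edges and no cycle of length at most $q$.

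**Example 1.4.1.** *There exists a countable complete metric space with $m\mu\ne\mu=e\mu=s_f\mu$.*

*Construction.* Let $(X,d)$ be the disjoint union of one copy of each finite metric space with rational distances at most $1$. Points of different copies are at distance $1$. The balls of any fixed radius less than $1$ form a countable star-finite cover by finite sets. So $X$ is complete and $\mu=e\mu=s_f\mu$.

Suppose that $m\mu=\mu$. There are then $\delta>0$ and uniformly continuous maps $g_i:X\to M_{\theta_i}$, $i=1,\dots,k$, such that $\max_i\|g_i(u)-g_i(v)\|\ge\delta$ whenever $d(u,v)=1$. Choose $q$ so that this maximum is less than $\delta/4$ whenever $d(u,v)\le1/q$. Choose $n>4/\delta$, and put
$$\Delta(u,v)=\max_i\|x_{a(g_i(u))}-x_{a(g_i(v))}\|.$$
By (1), $\Delta(u,v)<\delta/2$ if $d(u,v)\le1/q$, and $\Delta(u,v)>\delta/2$ if $d(u,v)=1$. Each point $u$ has $kn$ ordinals attached to it, namely the terms of the tuples $a(g_i(u))$. The value $\Delta(u,v)$ depends only on the relative order of the ordinals attached to $u$ and $v$.

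Take a graph $G$ on $p$ vertices as in the theorem of Erdős. For a set $H$ of its edges, give the vertices the metric $\min\{1,\operatorname{dist}_H/q\}$, where $\operatorname{dist}_H$ is the path distance in $H$. The ends of an edge of $G$ are at distance $1/q$ if the edge is in $H$, and at distance $1$ otherwise.

Place this metric space isometrically in $X$. The relative order of the $knp$ ordinals attached to its points then determines $H$. Hence
$$2^{p^{1+c}}\le(knp)^{knp},$$
which is false for large $p$. ∎

**Remark 1.4.2.** Theorem 1.3.2 also accounts for the known failures. The space $M_\omega$ is bounded and convex, so its star-finite uniform covers are finite. It is not totally bounded, and therefore $s_f$ destroys its completeness. The space $M_{\omega_1}$ is not separable, so $e$ destroys its completeness. This recovers Pelant's theorem that $e$ does not preserve completeness.

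# Part 2. Uniform covers of a given cardinality

## 2.1. Star-refinements of small cardinality

Recall that $2^{<\kappa}=\sup\{2^\lambda:\lambda<\kappa\}$. For infinite $\kappa$ we have $2^{<\kappa}\ge\kappa$, and $2^{<\omega}=\omega$.

**Theorem 2.1.1** (compare [Ku]). *Let $\mathcal U=\{U_\xi:\xi<\kappa\}$ be a uniform cover, with $\kappa$ infinite, and let $d$ be subordinated to it. Then $\mathcal U$ has a star-refinement of cardinality at most $2^{<\kappa}$ which is refined by the open $d$-balls of radius $1/16$.*

*Proof.* Put $h_\xi=d_{X\setminus U_\xi}$, and define a $1$-Lipschitz map $g:(X,d)\to\ell_\infty(\kappa)$ by
$$g(x)(\xi)=\min\Big\{h_\xi(x),\ 1-\sup_{\eta<\xi}h_\eta(x)\Big\}.$$
For every $x$, some $h_\xi(x)$ equals $1$, so $g(x)$ has bounded support in $\kappa$. At the first $\xi$ with $h_\xi(x)\ge1/2$ we have $g(x)(\xi)\ge1/2$.

Let $Q$ be the set of functions $\kappa\to\{0,\frac1{16},\dots,1\}$ with bounded support. Then $|Q|\le2^{<\kappa}$. Put
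$$\mathcal V=\{g^{-1}(B(q,1/8)):q\in Q\}.$$
Every $g(x)$ is within $1/16$ of a member of $Q$, so the open $d$-balls of radius $1/16$ refine $\mathcal V$.

Let $x\in V\in\mathcal V$, and choose $\xi$ with $g(x)(\xi)\ge1/2$. If $y\in St(V,\mathcal V)$, then $\|g(x)-g(y)\|<1/2$. Hence $h_\xi(y)\ge g(y)(\xi)>0$, and $y\in U_\xi$. ∎

## 2.2. Colouring chains in a tree

Fix an infinite cardinal $\lambda$ and an integer $N\ge1$. Let $T$ be the tree of all functions $p:\beta\to\{0,1\}$ with $\beta<\lambda^+$, ordered by extension. Write $\ell(p)=\beta$. The union of at most $\lambda$ pairwise comparable elements of $T$ belongs to $T$.

**Definition 2.2.1.** An element of $T$ is *marked* if it has a last value and this value is $1$. A *$k$-chain* is a sequence $\bar s=(s_1\subsetneq\dots\subsetneq s_k)$ of marked elements. A *$k$-frame* is a sequence $\bar t=(t_0\subseteq\dots\subseteq t_k)$ in $T$. Its *box* $[\bar t\,]$ is the set of $k$-chains satisfying
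$$t_{i-1}\subsetneq s_i\subseteq t_i,\qquad i=1,\dots,k.$$
For $k=0$, the box consists of the empty chain.

**Lemma 2.2.2.** *Let $c$ assign to each $N$-chain $\bar s$ an ordinal with $\ell(s_1)\le c(\bar s)<\lambda^+$. Let $\mathcal S$ be a family of sets such that, for every $N$-frame $\bar t$, some $S\in\mathcal S$ satisfies*
$$\{c(\bar s):\bar s\in[\bar t\,]\}\ \subset\ S\ \subset\ t_N^{-1}(1).$$
*Then $|\mathcal S|\ge2^\lambda$.*

*Proof.* Let $\bar s$ be a $k$-chain with $k\le N$, let $p\in T$ extend all its terms, and let $\alpha<\lambda^+$. We define a relation $p\Vdash(\bar s,\alpha)$ by downward recursion on $k$.

- For $k=N$, it means that $c(\bar s)=\alpha$.
- For $k<N$, it means that for every $q\supseteq p$ there are a marked $s\supsetneq q$ and some $q'\supseteq s$ with $q'\Vdash(\bar s^\frown s,\alpha)$.

The relation persists when $p$ is extended. The notation is borrowed from forcing, but no forcing is used.

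**Claim 1.** *Let $\bar t$ be a $k$-frame and $J$ a set with $|J|\le\lambda$. Suppose that $\bar s^{\,j}\in[\bar t\,]$ and $t_k\Vdash(\bar s^{\,j},\alpha_j)$ for all $j\in J$. Then $\bar t$ can be continued to an $N$-frame on whose box $c$ takes every value $\alpha_j$.*

This is clear for $k=N$. For $k<N$, well-order $J$ and choose an increasing sequence $(q_j)_{j\in J}$ as follows. At step $j$, let $q$ be the union of $t_k$ and the previous $q_i$. The definition provides a marked $u_j\supsetneq q$ and some $q_j\supseteq u_j$ with $q_j\Vdash(\bar s^{\,j}{}^\frown u_j,\alpha_j)$.

Put $t_{k+1}=t_k\cup\bigcup_jq_j$. The hypothesis of the claim now holds for the frame $(t_0,\dots,t_{k+1})$ and the chains $\bar s^{\,j}{}^\frown u_j$. After $N-k$ such steps the claim is proved.

Assume from now on that $|\mathcal S|<2^\lambda$.

**Claim 2.** *For every $k$-chain $\bar s$, $0\le k\le N$, and every $p$ extending its terms, there are $q\supseteq p$ and $\alpha$ with $q\Vdash(\bar s,\alpha)$.*

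This is clear for $k=N$. Suppose that it holds for $k+1$ but fails for a $k$-chain $\bar s$ and some $p$. We first show:

$(\ast\ast)$ for every $q\supseteq p$ there are a marked $s\supsetneq q$, some $q'\supseteq s$ and some $\alpha\ge\ell(q)$ with $q'\Vdash(\bar s^\frown s,\alpha)$.

Say that $u\supseteq p$ *excludes* $\beta$ if there are no marked $s\supsetneq u$ and $q'\supseteq s$ with $q'\Vdash(\bar s^\frown s,\beta)$. This property passes to extensions of $u$. No extension $v$ of $p$ satisfies $v\Vdash(\bar s,\beta)$, so every such $v$ has an extension excluding $\beta$.

There are at most $\lambda$ ordinals below $\ell(q)$, so some $u\supseteq q$ excludes all of them. Take a marked $s\supsetneq u$. The case $k+1$ gives $q'\supseteq s$ and $\alpha$ with $q'\Vdash(\bar s^\frown s,\alpha)$. Necessarily $\alpha\ge\ell(q)$, which proves $(\ast\ast)$.

Now define $q_\sigma\in T$ for all binary sequences $\sigma$ of length at most $\lambda$. Put $q_\emptyset=p$ and take unions at limit lengths. If $\sigma$ has length less than $\lambda$, apply $(\ast\ast)$ to $q_\sigma$ to obtain $s_\sigma$, $q'$ and $\alpha_\sigma\ge\ell(q_\sigma)$. Let
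$$q_{\sigma^\frown1}=q',\qquad q_{\sigma^\frown0}=\text{the extension of }q_\sigma\text{ by zeros to length }\alpha_\sigma+1.$$

Fix a binary sequence $\tau$ of length $\lambda$, and consider the $(k+1)$-frame $(\emptyset,s_1,\dots,s_k,q_\tau)$. Whenever $\sigma^\frown1\subset\tau$, the chain $\bar s^\frown s_\sigma$ lies in its box and $q_\tau\Vdash(\bar s^\frown s_\sigma,\alpha_\sigma)$. There are at most $\lambda$ such $\sigma$.

By Claim 1, this frame continues to an $N$-frame $\bar t$ on whose box $c$ takes all these values $\alpha_\sigma$. Let $S_\tau\in\mathcal S$ correspond to $\bar t$. Since $S_\tau\subset t_N^{-1}(1)$ and $t_N\supseteq q_\tau$, we have
$$\alpha_\sigma\in S_\tau\ \text{ if }\sigma^\frown1\subset\tau,\qquad\qquad\alpha_\sigma\notin S_\tau\ \text{ if }\sigma^\frown0\subset\tau.$$
Looking at the first place where two sequences differ, we see that $\tau\mapsto S_\tau$ is injective. This contradicts $|\mathcal S|<2^\lambda$ and proves Claim 2.

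Finally, Claim 2 for the empty chain gives $q$ and $\alpha$ with $q\Vdash(\emptyset,\alpha)$. Choose $t_0\supseteq q$ with $\ell(t_0)>\alpha$. By Claim 1 there is an $N$-chain with $s_1\supsetneq t_0$ and $c(\bar s)=\alpha$. This contradicts $c(\bar s)\ge\ell(s_1)$. ∎

## 2.3. The converse of Kucia's theorem

For an infinite cardinal $\kappa$, let $\mathcal U_\kappa$ be the cover of $\ell_\infty(\kappa)$ formed by the sets
$$B=\{x:\|x\|<2\},\qquad U_\xi=\{x:|x(\xi)|>1\}\quad(\xi<\kappa).$$
It has cardinality $\kappa$. It is uniform, since the open balls of radius $1/2$ refine it.

**Theorem 2.3.1.** *Let $\mathcal V$ be a uniform cover of $\ell_\infty(\kappa)$ such that each set $St(x,\mathcal V)$ lies in a member of $\mathcal U_\kappa$. Then $|\mathcal V|\ge2^{<\kappa}$.*

*Proof.* The vector $2e_\xi$ belongs to no member of $\mathcal U_\kappa$ other than $U_\xi$. Hence $|\mathcal V|\ge\kappa$. It remains to show that $|\mathcal V|\ge2^\lambda$ for every infinite $\lambda<\kappa$.

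Choose $n$ so that every non-empty set of diameter at most $2/n$ lies in a member of $\mathcal V$. Put $N=2n$ and
$$h(i)=\tfrac2n\min\{i,N-i\},\qquad 0\le i\le N.$$
For an $N$-chain $\bar s$ in the tree of Section 2.2, let $i_{\bar s}(\xi)=|\{i:\ell(s_i)\le\xi\}|$. Define $y_{\bar s}\in\ell_\infty(\kappa)$ by
$$y_{\bar s}(\xi)=\begin{cases}h(i_{\bar s}(\xi))&\text{if }\xi\in s_N^{-1}(1),\\0&\text{otherwise.}\end{cases}$$

Since $s_{n+1}$ is marked, $y_{\bar s}$ takes the value $2$ at the last point of the domain of $s_{n+1}$. Thus $y_{\bar s}\notin B$, and we can choose $c(\bar s)<\kappa$ with
$$St(y_{\bar s},\mathcal V)\subset U_{c(\bar s)}.$$
The vector $y_{\bar s}$ does not vanish at $c(\bar s)$. As $h(0)=0$, this gives $\ell(s_1)\le c(\bar s)<\lambda^+$.

Let $\bar t$ be an $N$-frame with non-empty box, and let $\bar s,\bar s'\in[\bar t\,]$. Since $h(N)=0$, the vector $y_{\bar s}$ equals $h\circ i_{\bar s}$ on $t_N^{-1}(1)$ and vanishes elsewhere. The same holds for $\bar s'$. Moreover $\ell(s_i)\le\ell(t_i)<\ell(s'_{i+1})$ for $i<N$, and symmetrically. Hence $|i_{\bar s}-i_{\bar s'}|\le1$, and $\|y_{\bar s}-y_{\bar s'}\|\le2/n$.

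It follows that a single $V\in\mathcal V$ contains all the vectors $y_{\bar s}$, $\bar s\in[\bar t\,]$. Put
$$S(V)=\{\xi<\kappa:V\subset U_\xi\}.$$
For $\bar s\in[\bar t\,]$ we have $V\subset St(y_{\bar s},\mathcal V)\subset U_{c(\bar s)}$, so $c(\bar s)\in S(V)$. On the other hand, if $\xi\in S(V)$ then $y_{\bar s}(\xi)\ne0$, so $\xi\in t_N^{-1}(1)$.

Therefore $\mathcal S=\{S(V):V\in\mathcal V\}\cup\{\emptyset\}$ satisfies the hypothesis of Lemma 2.2.2. The empty set serves for the frames with empty box. We conclude that $|\mathcal V|\ge2^\lambda$. ∎

**Theorem 2.3.2.** *For an infinite cardinal $\kappa$ the following statements are equivalent:*

1. *$2^{<\kappa}=\kappa$;*
2. *in every uniform space, the uniform covers of cardinality at most $\kappa$ are a base for a uniformity;*
3. *in every uniform space, the uniform covers in which each member meets at most $\kappa$ members are a base for a uniformity;*
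4. *$\mathcal U_\kappa$ has a uniform star-refinement of cardinality at most $\kappa$.*

*Proof.* The classes in (2) and (3) are closed under finite meets, so only the existence of star-refinements is at issue.

$(1)\Rightarrow(2)$ This is Theorem 2.1.1.

$(1)\Rightarrow(3)$ Let $\mathcal U$ be a cover as in (3), and let $d$ be subordinated to it. Consider the chainable components of $\mathcal U$, that is, the unions of the connected components of its intersection graph. Each of them is a union of at most $\kappa$ members of $\mathcal U$, and contains the unit $d$-balls about its points.

Apply Theorem 2.1.1 in each component, with the same $d$. The union of the resulting covers is a star-refinement of $\mathcal U$ of the required kind. It is uniform because the radius $1/16$ does not depend on the component.

$(2)\Rightarrow(4)$ This is immediate.

$(3)\Rightarrow(4)$ A uniform cover of the connected space $\ell_\infty(\kappa)$ has only one chainable component. So a cover as in (3) has cardinality at most $\kappa$.

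$(4)\Rightarrow(1)$ This is Theorem 2.3.1. ∎

For $\kappa=\omega$, statement (3) says that the star-countable uniform covers are always a base for a uniformity. Only a quasi-uniformity is asserted for them in [Me, Subsection 1.1.1].

**Corollary 2.3.3.** *The following statements hold.*

1. *For an uncountable cardinal $\kappa$, the uniform covers of cardinality less than $\kappa$ are a base for a uniformity in every uniform space if and only if $2^{<\lambda}<\kappa$ for all infinite $\lambda<\kappa$.*
2. *This happens for every $\kappa$ if and only if GCH holds.*
3. *The uniform covers of $\ell_\infty(\omega_1)$ of cardinality at most $\aleph_1$ are a base for a uniformity if and only if $2^{\aleph_0}=\aleph_1$.*

*Proof.* Statements (1) and (3) follow from Theorems 2.1.1 and 2.3.1. For (2), GCH gives $2^{<\lambda}=\lambda$ for every infinite $\lambda$. Conversely, (1) applied to $\kappa=\lambda^{++}$ gives $2^\lambda=2^{<\lambda^+}\le\lambda^+$. ∎

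**Remark 2.3.4.** This dependence on cardinal arithmetic does not affect completions. By Theorem 1.2.1, the filters containing a member of every uniform cover of cardinality at most $\kappa$ are always the Cauchy filters of a compatible uniformity, namely $m_\kappa\mu$.

# Part 3. Countable star-finite covers and the Samuel realcompactification

## 3.1. The uniformity $e(s_f\mu)$

The *bounding number* $\mathfrak b$ is the least cardinality of a set $D\subset\omega^\omega$ for which no countable family contains a pointwise majorant of each member of $D$.

A cover $\{L_k:k<\omega\}$ is *linear* if $L_k\cap L_l=\emptyset$ whenever $|k-l|>1$. We use two known facts ([I1]; see [Me, Subsection 1.1.1]). The finite and the linear uniform covers belong to $wU_\mu(X)$. Also, $wU_\mu(X)$ has a base of countable star-finite uniform covers.

A star-finite cover in $e\mu$ is refined by a countable uniform cover, so it has a countable uniform subcover. Thus the countable star-finite uniform covers are a base for $s_f(e\mu)$, and
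$$wU_\mu(X)\le s_f(e\mu)\le e(s_f\mu).$$

**Theorem 3.1.1.** *For a uniform space $(X,\mu)$ the following statements hold.*

1. *The three uniformities above have the same Cauchy filters. In particular, the completion of $(X,e(s_f\mu))$ is $H(U_\mu(X))$.*
2. *If every uniform partition of $(X,\mu)$ has cardinality less than $\mathfrak b$, then $e(s_f\mu)=s_f(e\mu)$.*

*Proof.* Let $\mathcal C=\{C_q:q<\omega\}\in s_f\mu$. Take a star-finite uniform cover $\mathcal V$ by non-empty sets, and a map $c:\mathcal V\to\omega$ with $V\subset C_{c(V)}$.

The intersection graph of $\mathcal V$ is locally finite. Let $\mathcal V_i$, $i\in I$, be its components. The sets $X_i=\bigcup\mathcal V_i$ form a uniform partition. Choose a root in each component, and let $\ell(V)$ be the distance from $V$ to its root. Put
$$g_i(k)=\max\{c(V):V\in\mathcal V_i,\ \ell(V)\le k\}.$$

(1) Let $\mathcal F$ be Cauchy for $wU_\mu(X)$. The sets $L_k=\bigcup\{V:\ell(V)=k\}$ form a linear uniform cover, so some $L_k$ belongs to $\mathcal F$. For this $k$, the sets
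$$Y_q=\bigcup\{X_i:g_i(k+1)=q\}$$
form a countable uniform partition, which is also linear. So some $Y_q$ belongs to $\mathcal F$.

Every $V\in\mathcal V$ meeting $L_k\cap Y_q$ satisfies $c(V)\le q$. Hence the finite cover
$$\{C_0,\dots,C_q,\ X\setminus(L_k\cap Y_q)\}$$
is uniform. It follows that $\mathcal F$ contains one of $C_0,\dots,C_q$. Thus $\mathcal F$ is Cauchy for $e(s_f\mu)$.

(2) Since $|I|<\mathfrak b$, there are functions $h_p\in\omega^\omega$, $p<\omega$, and indices $p(i)$ with $g_i\le h_{p(i)}$. Put
$$W_{p,k,q}=\bigcup\{V\in\mathcal V_i:\ i\in I,\ p(i)=p,\ \ell(V)=k,\ c(V)=q\}.$$
These sets form a countable uniform refinement of $\mathcal C$. If $W_{p,k,q}$ meets $W_{p',k',q'}$, then $p'=p$, $|k'-k|\le1$ and $q'\le h_p(k')$. So this refinement is star-finite, and $\mathcal C\in s_f(e\mu)$. ∎

## 3.2. The question of Reynolds and Rice

**Example 3.2.1.** *There exists a complete metric space of density $\mathfrak b$ such that $\mu=s_f\mu$ and $e(s_f\mu)$ has no star-finite base.*

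*Construction.* Let $D\subset\omega^\omega$ be a set of cardinality $\mathfrak b$ as in the definition of $\mathfrak b$, with the $0$–$1$ metric. Give $X=D\times[0,\infty)$ the sum metric. It is complete and has density $\mathfrak b$. Covers by short overlapping intervals in each ray show that $\mu=s_f\mu$.

The sets
$$C_q=\{(g,t)\in X:\ |t-k|<1\text{ for some }k<\omega\text{ with }g(k)=q\},\qquad q<\omega,$$
form a countable uniform cover. For an integer $k$, the point $(g,k)$ belongs only to $C_{g(k)}$.

Suppose that this cover has a countable star-finite uniform refinement $\mathcal W$, and choose indices with $W\subset C_{q(W)}$. Take $n$ so that every set of diameter at most $1/n$ lies in a member of $\mathcal W$. For $W\in\mathcal W$, let $h_W(k)$ be the maximum of $q(W')$ over the finitely many $W'$ at distance at most $nk$ from $W$ in the intersection graph.

Let $g\in D$ and $(g,0)\in W$. Moving along the ray in steps of length $1/n$, we find that $(g,k)$ lies in some $W'$ at distance at most $nk$ from $W$. Then $g(k)=q(W')\le h_W(k)$. So every member of $D$ lies below one of the countably many functions $h_W$, contrary to the choice of $D$.

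Thus $\{C_q:q<\omega\}$ belongs to $e(s_f\mu)=e\mu$ but not to $s_f(e\mu)$. ∎

**OPEN PROBLEMS:** Describe by means of covers the uniform spaces with $m\mu=\mu$. If the continuum hypothesis fails, must there be a metric space of density $\aleph_2$ whose uniform covers of cardinality at most $\aleph_1$ are not a base for a uniformity?
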